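\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\eval}{\operatorname{e}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\sured}{\leq_{\mathrm{sW}}}
\newcommand{\nsured}{\nleq_{\mathrm{sW}}}
\newcommand{\Mred}{\leq_{\mathrm{M}}}
\newcommand{\Mequiv}{\equiv_{\mathrm{M}}}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\nTred}{\nleq_{\mathrm{T}}}
\newcommand{\sjoin}{\boxplus}
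\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Z}{\mathcal{Z}_3}

\begin{document}

\title{Definability and rigidity in the strong Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong Weihrauch degrees compare mathematical problems by uniform reductions in which solutions must be decoded without access to the original instance. Dzhafarov showed that these degrees form a non-distributive lattice. We prove that this lattice is biinterpretable with third-order arithmetic, without parameters. Hence it has no non-trivial automorphism, and a relation on it is first-order definable exactly when it is definable in third-order arithmetic. In particular, ordinary Weihrauch reducibility, the jump, and parallelization are definable from the strong ordering alone. The proof starts from the failure of distributivity: the degrees whose meets distribute over all joins are precisely those in the reversed copy of the Medvedev lattice.
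\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility and its strong variant are the standard tools for comparing the uniform computational content of mathematical problems (see Brattka, Gherardi, and Pauly~\cite{BGP} for a survey). In both, an instance of one problem is effectively turned into an instance of another, and any solution to the new instance is effectively turned into a solution to the old one. In a \emph{strong} reduction, the second step may not consult the old instance. The strong notion is the finer of the two, and some basic constructions require it. For example, the jump of Brattka, Gherardi, and Marcone~\cite{BGM} is an operation on the strong Weihrauch degrees, but not on the Weihrauch degrees.

The central global questions about a degree structure ask how complicated its theory is, which relations are definable in it, and whether it has a non-trivial automorphism. All three are answered if the structure is \emph{biinterpretable} with arithmetic. Informally, this means that the ordering defines a copy of arithmetic, and also the map sending each object of this copy to its degree. For the Turing degrees, biinterpretability with second-order arithmetic was conjectured by Slaman and Woodin (see Slaman~\cite{Slaman}), and a proof of rigidity has recently been announced~\cite{OpenAI}. Since problems are sets of reals, the appropriate comparison for us is with third-order arithmetic.

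For the Weihrauch degrees, the algebraic structure was developed by Brattka and Gherardi~\cite{BG}, Higuchi and Pauly~\cite{HP}, and others. Pauly~\cite{Pauly} asked which operations are definable, singling out parallelization and the jump. Lempp, Miller, Pauly, Soskova, and Valenti~\cite{LMPSV} showed that the degree of the identity is definable. Using the work of Shafer~\cite{Shafer} and of Lewis, Nies, and Sorbi~\cite{LNS} on the Medvedev lattice, they deduced that the theory of the Weihrauch degrees is computably isomorphic to third-order arithmetic. Much less has been known about the strong Weihrauch degrees. Dzhafarov~\cite{Dzhafarov} proved that they form a lattice, that this lattice is not distributive, and that it contains a reversed copy of the Medvedev lattice.

Here we prove that the strong Weihrauch lattice is biinterpretable with third-order arithmetic, without parameters (Theorem~\ref{thm:main}). This determines its theory, characterizes its definable relations, and shows that it is rigid. It follows that the strong ordering defines Weihrauch reducibility, so the Weihrauch lattice is a definable quotient of the strong Weihrauch lattice. It also defines the jump and parallelization, which settles the counterparts of Pauly's questions for the strong degrees. The proof does not use the rigidity of the Turing degrees.

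The main difficulty is particular to strong reducibility. The degree of a problem depends on how the solution sets of \emph{different} instances overlap, since one functional must decode all of them without knowing which instance was posed. The join does not even reveal which of its two sides was called, so a problem cannot be recovered as the join of its restrictions to two halves of its domain. We therefore first define a form of reduction that may abandon an instance, at the price of computing something from it. With this we define the degrees of problems that have exactly one instance for each term of a given Turing antichain. These degrees amount to sequences of solution sets, compared by a single functional. Reindexing such sequences is definable, and this lets us identify each of them.

Several ingredients are adapted from earlier work. The delay argument in Proposition~\ref{prop:dist} is the one Dzhafarov used to refute distributivity. Coding sets of reals by subsets of a Turing antichain is familiar from~\cite{LNS,Shafer}. Diagonalizing by attaching numbers to countably many instances is a variant of the scrambling argument of~\cite{LMPSV}. Our use of uniform successor steps is in the spirit of the effective successor models of Nies, Shore, and Slaman~\cite{NSS}.

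Section~\ref{S:back} fixes notation and states the results we quote. Section~\ref{S:distr} obtains the Medvedev lattice and a copy of arithmetic from the failure of distributivity. Section~\ref{S:main} defines the map from problems to degrees, up to a fixed oracle. Section~\ref{S:rigid} removes the oracle and derives the consequences.

\section{Background}\label{S:back}

We work in $\mathsf{ZFC}$. A \emph{real} is an element of $2^\omega$. We write $p \oplus q$ for the effective join, $\seq{n,p}$ for $0^n1p$, and $p =^* q$ if $p$ and $q$ differ finitely. A sequence of reals $\vec{p} = (p_k)_{k \in \omega}$ is identified with the real whose columns are the $p_k$. The set of reals extending a string $\sigma$ is $[\sigma]$. For sets of reals $A$ and $B$, let
\[
	A \times B = \{p \oplus q : p \in A,\ q \in B\}, \qquad A \sqcup B = \{\seq{0,p} : p \in A\} \cup \{\seq{1,q} : q \in B\}.
\]
A function on $A$ is \emph{computable} if it is given by a Turing functional converging on all of $A$. If $\Phi$ is a functional, $\Phi(p \oplus \sigma)$ denotes the output produced when only the string $\sigma$ is available as the second oracle.

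\begin{definition}
	A \emph{problem} is a partial multifunction $f : \subseteq 2^\omega \rightrightarrows 2^\omega$. Its \emph{instances} are the reals $x \in \dom(f)$, and the \emph{solutions} to $x$ are the members of the non-empty set $f(x)$. Given problems $f$ and $g$, a pair of Turing functionals $(\Phi,\Psi)$ \emph{works at} $x \in \dom(f)$ if $\Phi(x) \in \dom(g)$ and $\Psi(y) \in f(x)$ for all $y \in g(\Phi(x))$. We write $f \sured g$ if some pair works at every instance of $f$, and we call $\Phi$ the \emph{forward} and $\Psi$ the \emph{backward} functional.
\end{definition}

Let $\SW$ be the resulting partial order of degrees. Allowing arbitrary represented spaces gives the same degrees. We do not adjoin an artificial top element; doing so would not affect our results.

Let $\eval$ be the functional that, on input $a$, lists the bits $a(2n+1)$ for those $n$ with $a(2n) = 1$. Thus $a$ is a delayed name for $\eval(a)$, and prefixing an even number of zeros to $a$ does not change $\eval(a)$. For each functional $\Psi$ there is a total computable map $y \mapsto a$ such that $\eval(a) = \Psi(y)$ whenever $\Psi(y)$ is total. These names play the role of the monotone approximations of~\cite{Dzhafarov}.

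\begin{definition}
	Let $f_0$, $f_1$, and $f$ be problems, and let $A \subseteq 2^\omega$.
	\begin{itemize}
		\item $(f_0 \sqcap f_1)(x_0 \oplus x_1) = f_0(x_0) \sqcup f_1(x_1)$, for $x_i \in \dom(f_i)$.
		\item $(f_0 \sqcup f_1)(\seq{i,x}) = \{\seq{i,y} : y \in f_i(x)\}$, for $x \in \dom(f_i)$.
		\item $(f_0 \sjoin f_1)(\seq{i,x}) = \{a_0 \oplus a_1 : \eval(a_i) \in f_i(x)\}$, for $x \in \dom(f_i)$.
		\item $f[A](x \oplus p) = f(x)$, for $x \in \dom(f)$ and $p \in A$. We write $f[p]$ for $f[\{p\}]$.
		\item $d_A(p) = \{0^\omega\}$, for $p \in A$.
	\end{itemize}
\end{definition}

\begin{theorem}[Brattka and Gherardi~\cite{BG} for $\sqcap$; Dzhafarov~\cite{Dzhafarov} for $\sjoin$]
	In $\SW$, the operation $\sqcap$ gives meets and the operation $\sjoin$ gives joins.
\end{theorem}

We write $A \Mred B$ (Medvedev reducibility) if there is a computable map from $B$ into $A$. The Medvedev degrees form a lattice with join $\times$ and meet $\sqcup$, and $A \Mred B$ if and only if $d_B \sured d_A$. We need two results on definability. Throughout, definability is first-order and without parameters.

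\begin{theorem}[Dyment~\cite{Dyment}]\label{thm:dyment}
	A Medvedev degree contains a singleton if and only if there is a least Medvedev degree strictly above it.
\end{theorem}

\begin{theorem}[see Shore~\cite{Shore}]\label{thm:shore}
	The degree $\mathbf{0}''$ is definable in the partial order of Turing degrees. So is every relation on the degrees above $\mathbf{0}''$ that is definable in second-order arithmetic.
\end{theorem}

The second theorem belongs to a line of work that goes back to Simpson~\cite{Simpson} and includes that of Slaman and Woodin; see~\cite{Shore,Slaman} for the history.

We say \emph{generic over $w$} for $1$-generic relative to $w$. The reals generic over $w$ form a comeager set. The following standard facts will be used repeatedly.

\begin{lemma}\label{lem:facts}
\
	\begin{enumerate}
		\item If every restriction of $f$ to a countable set is $\sured g$, then $f \sured g$. Likewise, if $A \Mred B_0$ for every countable $B_0 \subseteq B$, then $A \Mred B$.
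		\item If $\Phi(x \oplus v) = y$ for a set of $v$ dense in $[\sigma]$, then $y$ can be computed uniformly from $x$, $\sigma$, and an index for $\Phi$. Here $y$ may be a number or a real.
		\item Let $u$ be generic over $w$. If $r,r' \Tred w$ and $r' \Tred r \oplus u$, then $r' \Tred r$. If $u$ is divided into columns, then no column is computable from $w$ and the join of the others.
		\item If countably many sets cover a comeager set, then there are one of them, $E$, and a string $\sigma_0$ such that for every $w$, the members of $E$ generic over $w$ are dense in $[\sigma_0]$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For (1), collect one counterexample to each possible reduction. For (2), every output $\Phi(x \oplus \tau)$ with $\tau \supseteq \sigma$ agrees with $y$, so it suffices to search through such $\tau$. For (3), suppose $\Phi(r \oplus u) = r'$. Some $\sigma \subset u$ has no extension $\tau$ for which $\Phi(r \oplus \tau)$ disagrees with $r'$, so the same search computes $r'$ from $r$. The statement about columns is the usual independence of the columns of a generic. For (4), take a non-meager $E$. There is a $\sigma_0$ such that $E$ is non-meager in $[\sigma]$ for all $\sigma \supseteq \sigma_0$.
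\end{proof}

Finally, $\Z$ denotes the standard model of third-order arithmetic, with sorts for numbers, reals, and sets of reals. A problem $f$ is the object $\{x \oplus y : y \in f(x)\}$ of $\Z$. Functions on $\omega$ and sequences of sets of reals are coded in the usual way. Since $\sured$ is definable in $\Z$, this interprets $\SW$ in $\Z$.

\section{Distributivity}\label{S:distr}

Our first step is to locate exactly where the distributive law fails. The proof refines that of~\cite[Theorem 4.4]{Dzhafarov}.

\begin{proposition}\label{prop:dist}
	A problem $h$ is equivalent to some $d_A$ if and only if, for all $f$ and $g$,
	\begin{equation}\label{eq:dist}
		h \sqcap (f \sjoin g) \sured (h \sqcap f) \sjoin (h \sqcap g).
	\end{equation}
\end{proposition}

\begin{proof}
	If one computable real solves all instances of a problem with domain $A$, then the problem is equivalent to $d_A$. When $h = d_A$, this applies to both sides of \eqref{eq:dist}, and their domains are Medvedev equivalent. So \eqref{eq:dist} holds.

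	Now suppose $h$ is equivalent to no $d_A$. Then there is a non-empty countable $X \subseteq \dom(h)$ whose members have no common computable solution. Choose $p_0,p_1$ with $p_i \nTred x \oplus p_{1-i}$ for all $x \in X$ and $i < 2$. For each instance $x'$ of $h$ that is computable from some $x \oplus p_0$ with $x \in X$, choose $y_{x'} \in h(x')$. Let $q$ be computable from none of these countably many $y_{x'}$. Let $f$ have the single instance $p_0$, with single solution $q$, and let $g = d_{\{p_1\}}$.

	Assume $(\Phi,\Psi)$ witnesses \eqref{eq:dist}. For $x \in X$, the choice of $p_0$ and $p_1$ forces $\Phi(x \oplus \seq{i,p_i})$ to have the form $\seq{i,x' \oplus p_i}$. Fix one $x \in X$, let $x'$ arise in this way for $i = 0$, and take $a \Tred y_{x'}$ with $\eval(a) = \seq{0,y_{x'}}$. Then $a \oplus 0^\omega$ solves $\seq{0,x' \oplus p_0}$. The real $\Psi(a \oplus 0^\omega)$ does not compute $q$, so it has the form $\seq{0,y}$. Fix $n$ such that its first bit is determined by $(a \res n) \oplus 0^n$.

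	Take a computable $a' \supset 0^n$ with $\eval(a') = \seq{1,0^\omega}$, and put $r = ((a \res n)0^\omega) \oplus a'$. For every $x \in X$, the real $r$ solves $\Phi(x \oplus \seq{1,p_1})$, so $\Psi(r)$ solves $x \oplus \seq{1,p_1}$. By the choice of $n$, we have $\Psi(r) = \seq{0,y}$ for some $y$. This $y$ is a computable solution to every member of $X$, a contradiction.
\end{proof}

From now on, we identify the Medvedev degree of $A$ with the strong Weihrauch degree of $d_A$, and the Turing degree of $p$ with the Medvedev degree of $\{p\}$.

\begin{corollary}\label{cor:basic}
	The Medvedev degrees and the Turing degrees are definable in $\SW$. So are the operations on degrees induced by $f \mapsto \dom(f)$ and $(f,A) \mapsto f[A]$.
\end{corollary}

\begin{proof}
	The first sentence follows from Proposition~\ref{prop:dist} and Theorem~\ref{thm:dyment}. Next, $\dom(f) \Mred A$ if and only if $d_A \sured f$. Finally, $f[A]$ is the greatest $g \sured f$ with $A \Mred \dom(g)$.
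\end{proof}

The next notion takes the place of splitting a problem into parts.

\begin{definition}
	For problems $g,f$ and a set $D \subseteq 2^\omega$, write $g \leq^D f$ if there are functionals $\Phi$ and $\Psi$ such that for each $x \in \dom(g)$, one of the following holds:
	\begin{itemize}
		\item $\Phi(x) = \seq{0,x'}$, where $x' \in \dom(f)$ and $\Psi$ maps $f(x')$ into $g(x)$;
		\item $\Phi(x) = \seq{1,p}$, where $p \in D$. In this case, we say $\Phi$ \emph{exits} at $x$.
	\end{itemize}
\end{definition}

The relation $\leq^D$ is transitive, contains $\sured$, and depends only on the Medvedev degree of $D$. Lemma~\ref{lem:facts}(1) holds for it, with the same proof. No exit can occur at an instance that computes no member of $D$.

\begin{proposition}\label{prop:exit}
	We have $g \leq^D f$ if and only if $g$ is the least upper bound of the problems $g \sqcap (f \sjoin h[D])$, as $h$ ranges over all problems. Hence this relation between the degrees of $g$, $D$, and $f$ is definable in $\SW$.
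\end{proposition}

\begin{proof}
	If $g' \sured g$ and $g' \sured f \sjoin h[D]$, then $g' \sured f \sqcup g[D]$. Indeed, if the second reduction calls $f$, we do the same. Otherwise it supplies a member of $D$, and we use the first reduction. Thus, if $g$ is the least upper bound, then $g \sured f \sqcup g[D]$, and so $g \leq^D f$.

	Conversely, suppose $g \leq^D f$, with backward functional $\Gamma$. For each real $z$, define a problem $g_z$ with the same domain as $g$ by
	\[
		g_z(x) = \{a_0 \oplus a_1 : \eval(a_0) \in g(x) \text{ or } \eval(a_1) = z\}.
	\]
	Clearly $g_z \sured g$. Also $g_z \sured f \sjoin h[D]$, where $h$ has the single instance $0^\omega$, with single solution $z$. Here the backward functional keeps $a_1$ and replaces $a_0$ by a delayed name for $\Gamma(\eval(a_0))$. So it is enough to show that if $g \nsured F$, then $g_z \nsured F$ for some $z$.

	For each pair $(\Phi,\Psi)$ such that $\Phi$ maps $\dom(g)$ into $\dom(F)$, choose $x \in \dom(g)$ and $y \in F(\Phi(x))$ such that $\Psi(y)$ is not a member of $g(x)$. Let $z$ be computable from none of these $y$. Suppose $(\Phi,\Psi')$ witnesses $g_z \sured F$, and define $\Psi(y) = \eval(a_0)$, where $\Psi'(y) = a_0 \oplus a_1$. For the $x$ and $y$ chosen for $(\Phi,\Psi)$, neither $\eval(a_0) \in g(x)$ nor $\eval(a_1) = z$ holds. This is a contradiction.
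\end{proof}

\begin{proposition}\label{prop:interp}
	There is an interpretation of $\Z$ in $\SW$ under which the map sending a real $x$ to the Turing degree of $x \oplus \emptyset''$ is definable.
\end{proposition}

\begin{proof}
	Fix an arithmetical perfect tree such that the join of any two distinct paths is generic over $\emptyset''$. Let $\kappa(x)$ be the join of $\emptyset''$ with the path determined by $x$. The reals $\kappa(x)$ are pairwise Turing incomparable. Represent the real $x$ by the Turing degree of $\kappa(x)$, and treat each number $n$ as the real $\seq{n,0^\omega}$. By Theorem~\ref{thm:shore} and Corollary~\ref{cor:basic}, this interprets second-order arithmetic in $\SW$, and the map in the statement is definable.

	Let the Medvedev degree of $A$ represent the set $\{x : A \Mred \{\kappa(x)\}\}$. Every set of reals $R$ is represented, namely by $A = \{\kappa(x) : x \in R\}$.
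\end{proof}

We fix this interpretation, and allow formulas about $\SW$ to have variables for the objects of $\Z$.

\begin{definition}
	A family of problems $f_\xi$, indexed by a definable collection of objects $\xi$ of $\Z$, is \emph{named} if the map $\xi \mapsto \deg(f_\xi)$ is definable in $\SW$. A family of sets $A_\xi$ is named if the family $d_{A_\xi}$ is.
\end{definition}

Thus our formulas may quantify over degrees, use the relations obtained above, and make any statement of third-order arithmetic about objects of $\Z$. They may pass from an object of $\Z$ to its degree only within a family already shown to be named. Our goal is to name the family of all problems, each indexed by itself.

\section{Main construction}\label{S:main}

In this section we show that naming the singletons is enough to name all problems. We will use this twice, first over the oracle $\emptyset''$ and then with no oracle.

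\begin{theorem}\label{thm:lift}
	Let $b$ be $\emptyset''$ or $0^\omega$. If the sets $\{x \oplus b\}$, for $x \in 2^\omega$, are named, then so are the problems $f[b]$, for $f$ an arbitrary problem.
\end{theorem}

\begin{convention}\label{con:rel}
	For the rest of this section, forward functionals have access to $b$, and backward functionals do not. The relations $\Tred$ and $\Mred$, computable functions, and genericity are all taken relative to $b$. We write $f \leq g$ for $f[b] \sured g$, and $g \leq^D f$ now means that $g[b] \leq^D f$ in the previous sense. Degrees and naming refer to these preorders.
\end{convention}

Under the hypothesis of the theorem, these preorders are definable, and the singletons are named. The $\leq$-degree of $f$ definably determines the strong Weihrauch degree of $f[b]$. So our task is to name all problems in the sense of the convention. Fix a list $(\Phi_n,\Psi_n)_{n \in \omega}$ of all pairs of a forward and a backward functional.

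\begin{definition}
	Let $\vec{p}$ be a sequence of reals, and $\vec{B}$ a sequence of non-empty sets of reals.
	\begin{itemize}
		\item $T_{\vec{p}} = \{\seq{k,p_k} : k \in \omega\}$ and $L_{\vec{p}} = \{\seq{k,u} : k \in \omega,\ u =^* p_k\}$.
		\item $I_k(\vec{p})$ is the set of reals that compute no $p_j$ with $j \neq k$.
		\item $D_{\vec{p}}$ is the set of reals that compute $p_j$ for at least two $j$. Equivalently, it is the complement of $\bigcup_k I_k(\vec{p})$.
		\item $P(\vec{p},\vec{B})$ is the problem with domain $T_{\vec{p}}$ that sends $\seq{k,p_k}$ to $B_k$.
	\end{itemize}
	Problems of the form $P(\vec{p},\vec{B})$ are \emph{discrete}. Such a problem is \emph{tagged} if $\vec{p}$ is an \emph{antichain}, that is, if $p_j \nTred p_k$ whenever $j \neq k$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
	The argument consists of four lemmas. The first reduces the theorem to tagged problems.

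	\begin{lemma}\label{lem:dense}
		If the tagged problems are named, then all problems are named. If the sets $T_{\vec{t}}$, for antichains $\vec{t}$, are named, then all sets of reals are named.
	\end{lemma}

	\begin{proof}
		We prove two statements.
		\begin{enumerate}[label=(\roman*)]
			\item If $f \nleq g$, then there is a discrete $h \leq f$ with $h \nleq g$.
			\item If $h$ is discrete and $g \nleq h$, then there is a tagged $g' \leq g$ with $g' \nleq h$.
		\end{enumerate}
		For (i), choose $p_n \in \dom(f)$ at which the pair $(x \mapsto \Phi_n(\seq{n,x}),\Psi_n)$ does not work. Let $h(\seq{n,p_n}) = f(p_n)$.

		For (ii), given $n \in \omega$ and $p \in \dom(g)$, let $V_{n,p}$ be the set of $v$ such that $\Phi_n(\seq{n,p \oplus v})$ is an instance of $h$ whose solutions are all mapped into $g(p)$ by $\Psi_n$. Suppose that for some $n$, every $V_{n,p}$ is dense. Given $p$, search for $\sigma$ and $m$ such that $\Phi_n(\seq{n,p \oplus \sigma})$ begins with $0^m1$. Every $v \in V_{n,p} \cap [\sigma]$ yields the unique instance of $h$ beginning with $0^m1$. By Lemma~\ref{lem:facts}(2) we can compute this instance from $p$. Together with $\Psi_n$, this gives $g \leq h$, contrary to assumption.

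		So for each $n$ there are $p_n \in \dom(g)$ and $\sigma_n$ with $V_{n,p_n} \cap [\sigma_n] = \emptyset$. Let $\vec{u}$ be generic over $\vec{p}$, choose $v_n =^* u_n$ extending $\sigma_n$, and put $t_n = p_n \oplus v_n$. Then $\vec{t}$ is an antichain, and $g'(\seq{n,t_n}) = g(p_n)$ is as required.

		Now suppose the tagged problems are named, and let $h$ be a discrete problem, given as an object of $\Z$. By (ii), $\deg(h)$ is the greatest degree $\mathbf{g}$ such that every tagged $g'$ with $\deg(g') \leq \mathbf{g}$ satisfies $g' \leq h$. The last condition is a statement of $\Z$, so the discrete problems are named. By (i), the degree of an arbitrary $f$ is the least upper bound of the degrees of the discrete $h \leq f$. So all problems are named.

		Applied to problems of the form $d_A$, both constructions produce problems of the same form. The same definitions, restricted to the Medvedev degrees, therefore prove the second assertion.
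	\end{proof}

	\begin{lemma}\label{lem:sets}
		All sets of reals are named.
	\end{lemma}

	\begin{proof}
		Let $\Up(A) = \{r : A \Mred \{r\}\}$, the set of reals computing a member of $A$. As singletons are named, this object of $\Z$ is a definable function of the degree of $A$. A set $U$ that is closed upward under $\Tred$ is the $\Mred$-least $A$ with $\Up(A) \subseteq U$. So the upward closed sets are named.

		Let $R_0$ and $R_1$ be closed downward under $\Tred$. Say that $N$ \emph{splits} $(R_0,R_1)$ if there is a computable $\gamma : N \to 2$ taking the value $i$ on $N \cap R_i$. This holds if and only if there are $A_0,A_1$ with $A_0 \sqcup A_1 \Mred N$ and $\Up(A_{1-i}) \cap R_i = \emptyset$ for both $i$. (For necessity, take $A_i = \gamma^{-1}(i)$.) So splitting is a definable relation between the degree of $N$ and the sets $R_0,R_1$.

		\medskip
		\emph{Step 1: labellings.} A \emph{$\vec{u}$-labelling} of $N$ is a computable $\ell : N \to \omega$ taking the value $k$ on $N \cap I_k(\vec{u})$, for every $k$. For example, $\seq{k,u} \mapsto k$ is a $\vec{u}$-labelling of $T_{\vec{u}}$ and of $L_{\vec{u}}$. We claim that $N$ has a $\vec{u}$-labelling if and only if, for every real $s$,
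		\begin{equation}\label{eq:label}
			N \times \{s\} \text{ splits } \Big( \bigcup_{s(k) = 0} I_k(\vec{u}),\ \bigcup_{s(k) = 1} I_k(\vec{u}) \Big).
		\end{equation}
		In particular, having a $\vec{u}$-labelling is definable.

		If $\ell$ is a labelling, then $\nu \oplus s \mapsto s(\ell(\nu))$ witnesses \eqref{eq:label}. Conversely, suppose \eqref{eq:label} holds for all $s$. Take $E$ and $\sigma_0$ as in Lemma~\ref{lem:facts}(4), such that one functional $\gamma$ witnesses \eqref{eq:label} for all $s \in E$. For each $\nu \in N$, every extension of $\sigma_0$ has a further extension $\sigma$ such that $\gamma(\nu \oplus \sigma)$ converges. Moreover, for $\nu \in N \cap I_k(\vec{u})$ and $\sigma \supseteq \sigma_0$,
		\begin{equation}\label{eq:bit}
			\gamma(\nu \oplus \sigma) = i \quad \Longrightarrow \quad k < |\sigma| \text{ and } \sigma(k) = i.
		\end{equation}
		Indeed, if $s \in E \cap [\sigma]$ is generic over $\nu \oplus \vec{u}$, then $\nu \oplus s \in I_k(\vec{u})$, so $s(k) = i$; and these $s$ are dense in $[\sigma]$.

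		For each $j < |\sigma_0|$, apply \eqref{eq:label} to the characteristic function of $\{j\}$. This gives a computable $\gamma_j : N \to 2$ that on $N \cap I_k(\vec{u})$ takes the value $1$ exactly when $j = k$. Now compute $\ell(\nu)$ as follows. If some $\gamma_j(\nu)$ is $1$, output the least such $j$. Otherwise, find $\sigma \supseteq \sigma_0$ such that $\gamma(\nu \oplus \sigma)$ converges. For each $j$ in the interval $[|\sigma_0|,|\sigma|)$, find $\tau_j \supseteq \sigma_0$ of length at least $|\sigma|$, whose only $1$ in this interval is at $j$, such that $\gamma(\nu \oplus \tau_j)$ converges. Output the least $j$ with $\gamma(\nu \oplus \tau_j) = 1$, or $0$ if there is none. This procedure halts on all of $N$, and it is a $\vec{u}$-labelling by \eqref{eq:bit}.

		\medskip
		\emph{Step 2: good sets.} Fix an antichain $\vec{t}$, and write $T = T_{\vec{t}}$ and $D = D_{\vec{t}}$. Call $N$ \emph{good} if it has a $\vec{t}$-labelling and the following holds. For all $\vec{u}$ and $\vec{v}$, all $N'$ having a $\vec{u}$-labelling, and all $N''$ having a $\vec{v}$-labelling, there are $A$ and $A'$ such that
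		\begin{itemize}
			\item $A \sqcup A' \Mred N \times N'$;
			\item $\Up(A')$ is disjoint from $I_k(\vec{t}) \cap I_k(\vec{u})$ for every $k$;
			\item $A \times N''$ splits $(R_0,R_1)$, where $R_i = \bigcup \{I_k(\vec{u}) \cap I_m(\vec{v}) : t_k(m) = i\}$.
		\end{itemize}
		This is a definable relation between $\vec{t}$ and the degree of $N$.

		The set $T$ is good. Given labellings $\ell'$ of $N'$ and $\ell''$ of $N''$, let $A$ consist of the reals $\seq{k,t_k} \oplus \nu' \in T \times N'$ with $\ell'(\nu') = k$, and let $A'$ be the rest of $T \times N'$. The first two conditions are immediate. The third is witnessed by $(\seq{k,t_k} \oplus \nu') \oplus \nu'' \mapsto t_k(\ell''(\nu''))$.

		Next we show that $T \sqcup D \Mred N$ for every good $N$. It suffices to show $T \sqcup D \Mred N_0$ for each countable $N_0 \subseteq N$. Let $\vec{u} \oplus \vec{v}$ be generic over a real computing $\vec{t}$ and all members of $N_0$. For $\nu \in N_0$, the real $\nu \oplus u_k \oplus v_m$ then belongs to $I_k(\vec{u}) \cap I_m(\vec{v})$, and computes the same terms of $\vec{t}$ as $\nu$ does. Apply goodness to $N' = L_{\vec{u}}$ and $N'' = L_{\vec{v}}$. Let $\Phi$ and $\gamma$ witness the first and third conditions, and let $\ell$ be a $\vec{t}$-labelling of $N$.

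		Given $\nu \in N_0$, compute $k = \ell(\nu)$. Search for $\sigma$ such that $\Phi(\nu \oplus \seq{k,\sigma})$ has chosen between $A$ and $A'$. If it chooses $A'$, then $\nu \oplus u_k \in \Up(A') \cap I_k(\vec{u})$, and hence $\nu \notin I_k(\vec{t})$. Since $\ell(\nu) = k$, the real $\nu$ lies in no other $I_j(\vec{t})$ either. So $\nu \in D$, and we output $\seq{1,\nu}$. If it chooses $A$, then for each $u =^* u_k$ extending $\sigma$ we obtain some $a \in A$, and $\gamma(a \oplus \seq{m,v}) = t_k(m)$ for all $m$ and all $v =^* v_m$. By Lemma~\ref{lem:facts}(2), applied to the pair of oracles $u$ and $v$, we can compute $t_k(m)$ uniformly from $\nu$ and $m$. We output $\seq{0,\seq{k,t_k}}$.

		\medskip
		\emph{Step 3: the definition.} No member of $T$ computes a member of $D$. So by Step 2, $B \Mred T$ if and only if $B \sqcup D \Mred N$ for every good $N$. The set $D$ is upward closed, and hence named. Therefore the degree of $T$, which is the $\Mred$-greatest such $B$, is a definable function of $\vec{t}$. Now apply Lemma~\ref{lem:dense}.
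	\end{proof}

	A problem whose domain is equivalent to $T_{\vec{t}}$ may still have many instances of different strengths for each $k$. The next lemma rules this out by a first-order condition. The idea is that if there is just one instance for each $k$, then an oracle cannot help to choose an instance once $k$ is known. Generic tags keep track of $k$, even when the oracle computes all of $\vec{t}$.

	\begin{lemma}\label{lem:tagged}
		The following relation between an antichain $\vec{t}$ and the degree of a problem $h$ is definable: $h$ is equivalent to $P(\vec{t},\vec{B})$ for some $\vec{B}$.
	\end{lemma}

	\begin{proof}
		Write $T = T_{\vec{t}}$ and $D = D_{\vec{t}}$. For $\vec{u}$ generic over $\vec{t}$, let $W_{\vec{u}}$ be the set of reals computing $t_j \oplus u_i$ for some $i \neq j$. By Lemma~\ref{lem:facts}(3), if $\vec{u}$ is generic over $x \oplus \vec{t}$, then
		\begin{equation}\label{eq:wrong}
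			t_k \Tred x \ \text{ and } \ x \oplus u_k \in W_{\vec{u}} \quad \Longrightarrow \quad x \in D.
		\end{equation}
		Consider the following conditions on $h$.
		\begin{enumerate}[label=(\alph*)]
			\item $\dom(h) \Mequiv T$.
			\item For every $F$, if $h \leq^D F$ then $h \leq F$.
			\item For every $\vec{u}$ generic over $\vec{t}$, there is a least $F$ with $h[L_{\vec{u}}] \leq^{W_{\vec{u}}} F$. We denote it by $h^{\vec{u}}$.
			\item Let $g$ be a problem with $T \Mred \dom(g)$, and let $c$ be a real. Suppose that for every $w$, there are a $\vec{u}$ generic over $w \oplus \vec{t}$ and a problem $g'$ with
			\begin{equation}\label{eq:help}
				g[L_{\vec{u}}] \leq^{W_{\vec{u}}} g' \quad \text{and} \quad g'[c] \leq h^{\vec{u}}.
			\end{equation}
			Then $g \leq^D h$.
		\end{enumerate}
		By Lemma~\ref{lem:sets} and Section~\ref{S:distr}, these are definable conditions on $\vec{t}$ and the degree of $h$. We show that they characterize the degrees in question.

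		\medskip
		\emph{Necessity.} Let $h = P(\vec{t},\vec{B})$. Conditions (a) and (b) are clear. An instance of $h[L_{\vec{u}}]$ has the form $\seq{j,t_j} \oplus \seq{k,u}$. It belongs to $W_{\vec{u}}$ if $j \neq k$, and by \eqref{eq:wrong} it computes no member of $W_{\vec{u}}$ if $j = k$. So (c) holds, and we may take $h^{\vec{u}}$ to be the restriction of $h[L_{\vec{u}}]$ to the instances with $j = k$.

		Let $g$ and $c$ be as in (d), and let $\lambda : \dom(g) \to T$ be computable. It suffices to treat the restriction of $g$ to a countable set $X$. Let $w$ compute $c$ and every member of $X$, and take $\vec{u}$ and $g'$ as in \eqref{eq:help}. Let the two reductions there be witnessed by $(\Phi,\Psi)$ and $(\Phi',\Psi')$.

		Given $x \in X$, compute $\lambda(x) = \seq{k,t_k}$, and search for $\sigma$ such that $\Phi(x \oplus \seq{k,\sigma})$ has decided whether to exit. If it exits, then $x \in D$ by \eqref{eq:wrong}, and we exit with $x$. Otherwise we pose the instance $\lambda(x)$ of $h$. To see that this is correct, take $u =^* u_k$ extending $\sigma$. Applying $\Phi$ and then $\Phi'$ produces an instance of $h^{\vec{u}}$ computable from $x \oplus u \oplus c$. That instance computes no $u_j$ with $j \neq k$, so its solution set is $B_k$. Hence $\Psi\Psi'$ maps $B_k$ into $g(x)$. This proves (d).

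		\medskip
		\emph{Sufficiency.} Suppose $h$ satisfies (a)--(d), and let $\lambda : \dom(h) \to T$ be computable. For each $w$, choose a $\vec{u}$ generic over $w \oplus \vec{t}$ and a pair witnessing $h[L_{\vec{u}}] \leq^{W_{\vec{u}}} h^{\vec{u}}$. Every countable set of reals has a $\Tred$-upper bound, so a single pair $(\Phi,\Psi)$ is chosen for a cofinal set of $w$. Call $\vec{u}$ \emph{suitable} if this pair is a witness for $\vec{u}$. For every $w$, some suitable $\vec{u}$ is generic over $w \oplus \vec{t}$.

		For $x \in \dom(h)$ with $\lambda(x) = \seq{k,t_k}$, let $\sigma_x$ be the first string found such that $\Phi(x \oplus \seq{k,\sigma_x})$ has decided whether to exit. Let $X$ be the set of $x$ for which it does not exit. The function $x \mapsto \sigma_x$ and the characteristic function of $X$ are computable on $\dom(h)$. By \eqref{eq:wrong}, applied to a suitable $\vec{u}$ generic over $x \oplus \vec{t}$, every $x \in \dom(h) \setminus X$ lies in $D$. By (a), each $t_k$ computes an instance $x$ of $h$. This $x$ is not in $D$, and $\lambda(x) = \seq{k,t_k}$. Thus $\lambda(X) = T$.

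		We claim there are a forward functional $\Theta$ and a backward functional $\Gamma$ such that $(\Theta\lambda,\Gamma)$, as a reduction of $h$ to itself, works at every $x \in X$. Granting this, put $B_k = h(\Theta(\seq{k,t_k}))$. Then $P(\vec{t},\vec{B}) \leq h$. Also $h \leq^D P(\vec{t},\vec{B})$, by using $(\lambda,\Gamma)$ on $X$ and exiting elsewhere. By (b), $h$ is equivalent to $P(\vec{t},\vec{B})$.

		Suppose the claim fails. For each $n$, choose $x_n \in X$ at which the pair $(x \mapsto \Phi_n(\seq{n,\lambda(x)}),\Psi_n)$ does not work. Let $g$ have the instances $\seq{n,\lambda(x_n)}$, with
		\[
			g(\seq{n,\lambda(x_n)}) = h(x_n).
		\]
		Then $T \Mred \dom(g)$ and $g \nleq h$. No instance of $g$ computes a member of $D$, so $g \leq^D h$ fails as well.

		Let $c$ be the sequence $(x_n)_{n \in \omega}$. We contradict (d) by verifying \eqref{eq:help} for every suitable $\vec{u}$. The instances of $g[L_{\vec{u}}]$ have the form $\seq{n,\seq{j,t_j}} \oplus \seq{k,u}$. Let $g'$ be the restriction to those with $j = k$. The others belong to $W_{\vec{u}}$, so $g[L_{\vec{u}}] \leq^{W_{\vec{u}}} g'$. Given an instance of $g'$ together with $c$, recover $x_n$, and overwrite the beginning of $u$ by $\sigma_{x_n}$ to obtain $u'$. Then $x_n \oplus \seq{k,u'}$ is an instance of $h[L_{\vec{u}}]$ at which $\Phi$ does not exit. So $\Phi$ produces an instance of $h^{\vec{u}}$ whose solutions are mapped into $h(x_n)$ by $\Psi$. Hence $g'[c] \leq h^{\vec{u}}$, as required.
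	\end{proof}

	\begin{lemma}\label{lem:names}
		The tagged problems are named.
	\end{lemma}

	\begin{proof}
		For sequences of non-empty sets, write $\vec{B} \preceq \vec{C}$ if a single backward functional maps $C_k$ into $B_k$ for all $k$. Let $\mathcal{U}$ be the associated partial order. Its least element is the constant sequence $\{0^\omega\}$, and it has joins, given by $\vec{B} \vee \vec{C} = (B_k \times C_k)_k$. Each $\rho : \omega \to \omega$ acts on $\mathcal{U}$ by $\vec{B}\rho = (B_{\rho(k)})_k$.

		If $\vec{t}$ is an antichain, the only computable map $T_{\vec{t}} \to T_{\vec{t}}$ is the identity. So $P(\vec{t},\vec{B}) \leq P(\vec{t},\vec{C})$ if and only if $\vec{B} \preceq \vec{C}$. Let the pair $(\vec{t},\deg P(\vec{t},\vec{B}))$ represent the class of $\vec{B}$ in $\mathcal{U}$. By Lemma~\ref{lem:tagged}, the collection of such pairs is definable.

		We check that $\vec{B}\rho \preceq \vec{C}$ is a definable relation between $\rho$ and pairs representing $\vec{B}$ and $\vec{C}$. Let the antichains of these pairs be $\vec{t}$ and $\vec{u}$. Suppose first that one is generic over the other, so that $t_k \oplus u_j$ computes no other term of either sequence. Let $A = \{\seq{\rho(j),\seq{j,u_j}} : j \in \omega\}$, and let $V$ be the set of reals computing some $t_k \oplus u_j$ with $k \neq \rho(j)$. Then
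		\[
			\vec{B}\rho \preceq \vec{C} \quad \Longleftrightarrow \quad P(\vec{t},\vec{B})[A] \leq^V P(\vec{u},\vec{C}).
		\]
		Indeed, from $\seq{k,t_k} \oplus \seq{\rho(j),\seq{j,u_j}}$ we can decide whether $k = \rho(j)$. If not, we may exit. If so, no exit is possible, and $\seq{j,u_j}$ is the only instance of $P(\vec{u},\vec{C})$ that can be computed. The right side is definable by Lemma~\ref{lem:sets}. For arbitrary antichains, $\vec{B}\rho \preceq \vec{C}$ holds if and only if $\vec{B}\rho \preceq \vec{E} \preceq \vec{C}$ for some $\vec{E}$ represented over an antichain generic over $\vec{t} \oplus \vec{u}$.

		Thus $\mathcal{U}$, with its order and the action of all $\rho$, is interpreted in $\SW$. It remains to define the map sending an object $\vec{B}$ of $\Z$ to its class in $\mathcal{U}$. We do so in three stages.

		First, let $\vec{K} = (\{\seq{k,0^\omega}\})_k$. Let $o$ be the zero function and $s$ the successor function. Then $\vec{K}$ is the greatest $\vec{B}$ such that $\vec{B}o$ is the least element and $\vec{B}s \preceq \vec{B}$. Certainly $\vec{K}$ has these properties. If $\vec{B}$ has them, then $B_0$ contains a real $y$ computable without oracle, and some backward functional $\Psi$ maps each $B_k$ into $B_{k+1}$. So $\seq{k,0^\omega} \mapsto \Psi^k(y)$ witnesses $\vec{B} \preceq \vec{K}$.

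		Second, fix a computable bijection $n \mapsto (\pi_0(n),\pi_1(n))$ of $\omega$ with $\omega^2$. Given a sequence of reals $\vec{y}$, put $\rho(n) = y_{\pi_0(n)}(\pi_1(n))$. The inequality
		\[
			\vec{K}\rho \preceq \vec{B}\pi_0 \vee \vec{K}\pi_1
		\]
		says that a single functional computes $y_k(m)$ from $m$ and any member of $B_k$. So $(\{y_k\})_k$ is the least $\vec{B}$ satisfying it, and its class is a definable function of $\vec{y}$.

		Third, let $\vec{B}$ be arbitrary. Then $\vec{C} \preceq \vec{B}$ if and only if $\vec{C}\rho \preceq (\{y_n\})_n$ for all $\rho$ and $\vec{y}$ such that $y_n \in B_{\rho(n)}$ for every $n$. Necessity is clear. If $\vec{C} \npreceq \vec{B}$, choose $\rho(n)$ and $y_n \in B_{\rho(n)}$ so that $\Psi_n(y_n)$ is not a member of $C_{\rho(n)}$. Hence the class of $\vec{B}$ is definable from $\vec{B}$, as the greatest such $\vec{C}$.
	\end{proof}

	Lemmas~\ref{lem:dense} and~\ref{lem:names} together give the theorem.
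\end{proof}

Combining Theorem~\ref{thm:lift} with Proposition~\ref{prop:interp}, and returning to unrelativized terminology, we obtain the following.

\begin{corollary}\label{cor:cone}
	The problems $f[\emptyset'']$, for $f$ an arbitrary problem, are named.
\end{corollary}

\section{Rigidity}\label{S:rigid}

To remove the oracle, we must name all singletons. Convention~\ref{con:rel} is no longer in force, and $b$ now denotes $\emptyset''$.

Let $z$ be a non-computable real, $\vec{t}$ a sequence of reals, and $\rho : \omega \to \omega$. Put $C = \{v : z \Tred v\}$. For all $y \in 2^\omega$ and $n \in \omega$, define
\begin{align*}
	H(y) &= \begin{cases} C & \text{if } z \Tred y \oplus b,\\ 2^\omega & \text{otherwise,} \end{cases}\\
	G(\seq{n,y}) &= \{\seq{n,v} : v \in H(y)\},\\
	S_\rho(y) &= C \cup \bigcap \big\{ [0^{\rho(k)}1] : t_k \Tred y \oplus b \big\},
\end{align*}
where the empty intersection is $2^\omega$. We suppress the dependence on $z$ and $\vec{t}$.

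\begin{lemma}\label{lem:HS}
	The problems $H$ and $S_\rho$ are named.
\end{lemma}

\begin{proof}
	Let $F$ be either problem. If $y \Tred x \oplus b$, then $F(x) \subseteq F(y)$. So a reduction $h[b] \sured F$ remains valid if we pose the instance $x$ of $F$ on input $x \oplus b$, and this gives $h \sured F$. Hence $F$ is the greatest $h$ with $h[b] \sured F[b]$, and Corollary~\ref{cor:cone} applies.
\end{proof}

This argument does not apply to $G$, since the oracle $b$ can help to find the number $n$. Instead we obtain $G$ from $H$ by a recursion.

\begin{lemma}\label{lem:G}
	The problems $G$ are named.
\end{lemma}

\begin{proof}
	Clearly $H \sqcup G \sured G$. Moreover,
	\begin{equation}\label{eq:rec}
		H \sqcup g \sured g \quad \Longrightarrow \quad G \sured g.
	\end{equation}
	Indeed, let $(\Phi,\Psi)$ witness the hypothesis. Given $\seq{n,y}$, put $x_0 = \Phi(\seq{0,y})$ and $x_{i+1} = \Phi(\seq{1,x_i})$, and pose the instance $x_n$ of $g$. Given a solution, repeatedly apply $\Psi$ and remove the leading number. That number is $1$ exactly $n$ times, after which we obtain $\seq{0,v}$ with $v \in H(y)$. So we recover $\seq{n,v}$.

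	We do not yet know that $\sqcup$ is definable, so we use an approximation to it. For a problem $g$ and reals $p,q$, put $D = \{p \oplus q\}$ and $J = H[p] \sqcup g[q]$. Consider the problems $J'$ such that
	\[
		\{p\} \sqcup \{q\} \Mred \dom(J'), \qquad J'[p] \leq^D H, \qquad J'[q] \leq^D g.
	\]
	The problem $J$ is one of them. Each of them satisfies $J' \leq^D J$: use the first reduction to obtain $\seq{0,p}$ or $\seq{1,q}$, and then use the second or third accordingly. Hence $J \leq^D F$ if and only if $J' \leq^D F$ for all these $J'$. So $J \leq^D F$ is a definable relation between the degrees of $H$, $g$, $p$, $q$, and $F$.

	Write $h \lhd g$ if there is a $w$ such that, for all $p,q$ with $p \nTred q \oplus w$ and $q \nTred p \oplus w$, and for all $F$ with $J \leq^D F$, we have $h[p \oplus q] \sured F$. Only the Turing degrees of $w$, $p$, and $q$ matter here, so $\lhd$ is definable from the degree of $H$. Call $g$ \emph{closed} if $h \lhd g$ implies $h \sured g$ for every $h$. By Lemma~\ref{lem:HS}, it suffices to show that $G$ is the least closed problem.

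	Suppose $g$ is closed. Let $h$ be a restriction of $H \sqcup g$ to a countable set, and let $w$ compute all instances of $h$. Take $p$, $q$, and $F$ as in the definition of $\lhd$. Using $p \oplus q$, we can turn an instance of $h$ into the corresponding instance of $J$. The latter is computable from $w \oplus p$ or from $w \oplus q$, so the reduction $J \leq^D F$ cannot exit there. Thus $h \lhd g$, and so $h \sured g$. By Lemma~\ref{lem:facts}(1) we have $H \sqcup g \sured g$, and \eqref{eq:rec} gives $G \sured g$.

	Finally, suppose $h \lhd G$, with witness $w$. Taking $F = J$, we see that $h[c] \sured H \sqcup G \sured G$ for all $c = p \oplus q$ generic over $w$. Take $E$ and $\sigma_0$ as in Lemma~\ref{lem:facts}(4), such that one pair $(\Phi,\Psi)$ witnesses $h[c] \sured G$ for all $c \in E$. Given $x \in \dom(h)$, search for $\sigma \supseteq \sigma_0$ and $n$ such that $\Phi(x \oplus \sigma)$ begins with $0^n1$, and pose the instance $\seq{n,x}$ of $G$. To verify this, take $c \in E \cap [\sigma]$ generic over $x \oplus b \oplus z$, and write $\Phi(x \oplus c) = \seq{n,y}$. If $z \Tred y \oplus b$, then $z \Tred x \oplus b$ by Lemma~\ref{lem:facts}(3). Hence $G(\seq{n,x}) \subseteq G(\seq{n,y})$, and $\Psi$ maps this set into $h(x)$. So $h \sured G$, and $G$ is closed.
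\end{proof}

\begin{lemma}\label{lem:test}
	For $N \subseteq 2^\omega$, we have $S_\rho[N] \sured G$ if and only if there is a computable $\ell : N \to \omega$ such that $\ell(\nu) = \rho(k)$ whenever $z \nTred \nu \oplus t_k \oplus b$.
\end{lemma}

\begin{proof}
	Given $\ell$, send $y \oplus \nu$ to $\seq{\ell(\nu),y \oplus \nu}$, and use the identity as backward functional. If $z \Tred y \oplus \nu \oplus b$, then every solution lies in $C$. Otherwise, every $k$ with $t_k \Tred y \oplus b$ satisfies $z \nTred \nu \oplus t_k \oplus b$, and so $\rho(k) = \ell(\nu)$. In both cases every solution lies in $S_\rho(y)$.

	Conversely, let $(\Phi,\Psi)$ witness the reduction. Given $\nu \in N$, search for $\sigma$ and $n$ such that $\Phi(\sigma \oplus \nu)$ begins with $0^n1$. Then search for $\tau$ and $m$ such that $\Psi(\seq{n,\tau})$ begins with $0^m1$, and put $\ell(\nu) = m$. The first search clearly halts. So does the second, since for $y =^* t_0$ extending $\sigma$, no member of $S_\rho(y)$ is $0^\omega$.

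	Suppose $z \nTred \nu \oplus t_k \oplus b$, and take $y =^* t_k$ extending $\sigma$. Then $\Phi(y \oplus \nu) = \seq{n,y'}$ with $H(y') = 2^\omega$. So $\Psi(\seq{n,\tau 0^\omega}) \in S_\rho(y)$. This real is computable, and hence not in $C$. Therefore $m = \rho(k)$.
\end{proof}

\begin{proposition}\label{prop:single}
	The singletons $\{x\}$, for $x \in 2^\omega$, are named.
\end{proposition}

\begin{proof}
	Regard $x$ as a function from $\omega$ to $\omega$, and let $\iota$ be the identity on $\omega$. We claim that for every real $a$, we have $x \Tred a$ if and only if, for all non-computable $z$, all $\vec{t}$, and all $N$,
	\begin{equation}\label{eq:single}
		S_\iota[N] \sured G \quad \Longrightarrow \quad S_x[N \times \{a\}] \sured G.
	\end{equation}
	By Lemmas~\ref{lem:HS} and~\ref{lem:G}, this condition is a definable relation between $x$ and the Turing degree of $a$. The degree of $x$ is the least degree satisfying it, so the claim suffices.

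	Suppose $x \Tred a$. If $\ell$ is as in Lemma~\ref{lem:test} for $\iota$ and $N$, then $\nu \oplus a \mapsto x(\ell(\nu))$ is as in that lemma for $x$ and $N \times \{a\}$. This gives \eqref{eq:single}.

	For the converse, let $z$ and $r_{j,k}$, for $j < k$, be the columns of a real generic over $a \oplus b$. Let $t_k$ be the join of the reals $r_{j,k}$ for $j < k$ and the symmetric differences $r_{k,j} \mathbin{\triangle} z$ for $j > k$. Then $z \Tred t_j \oplus t_k$ whenever $j \neq k$. For fixed $k$, replacing each column $r_{k,j}$ by $r_{k,j} \mathbin{\triangle} z$ is a computable homeomorphism, and so preserves genericity. Hence $z \nTred t_k \oplus a \oplus b$.

	Let $N = L_{\vec{t}}$. By Lemma~\ref{lem:test}, the function $\seq{k,v} \mapsto k$ shows that $S_\iota[N] \sured G$. By \eqref{eq:single} and the same lemma, there is a computable $\ell$ with $\ell(\seq{k,v} \oplus a) = x(k)$ for all $k$ and all $v =^* t_k$. By Lemma~\ref{lem:facts}(2), $x \Tred a$.
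\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
	The strong Weihrauch degrees are biinterpretable with third-order arithmetic, without parameters. Specifically, under the interpretation of Proposition~\ref{prop:interp}, the map sending each problem to its strong Weihrauch degree is definable in $\SW$.
\end{theorem}

\begin{proof}
	By Proposition~\ref{prop:single}, Theorem~\ref{thm:lift} applies with the oracle $0^\omega$. Since $f[0^\omega]$ is equivalent to $f$, all problems are named. Thus $\SW$ defines the isomorphism between itself and the copy of $\SW$ constructed inside its copy of $\Z$. The corresponding isomorphism for $\Z$ is definable in $\Z$, because the map $\kappa$ of Proposition~\ref{prop:interp} is.
\end{proof}

\begin{corollary}
	The strong Weihrauch lattice is rigid. In fact, its only elementary embedding into itself is the identity.
\end{corollary}

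\begin{proof}
	Such an embedding induces an elementary embedding of the interpreted copy of $\Z$ into itself. The latter fixes every number, hence every real, and hence every set of reals. As the map $f \mapsto \deg(f)$ is definable and onto, every degree is fixed.
\end{proof}

\begin{corollary}\label{cor:def}
	A relation on strong Weihrauch degrees is definable in $\SW$ if and only if the corresponding relation on problems is definable in third-order arithmetic. The theory of $\SW$ is computably isomorphic to true third-order arithmetic.
\end{corollary}

\begin{proof}
	A definition in $\SW$ translates directly into $\Z$. Conversely, if $\varphi$ defines a degree-invariant relation on problems in $\Z$, then the relation on degrees is defined by saying that there are problems with the given degrees that satisfy $\varphi$. The two interpretations give one-one reductions between the theories, and Myhill's isomorphism theorem applies.
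\end{proof}

\begin{corollary}
	Each of the following is definable in $\SW$ from the ordering alone:
	\begin{enumerate}
		\item Weihrauch reducibility, so that the Weihrauch lattice is a definable quotient of $\SW$;
		\item computable reducibility, strong computable reducibility, and the continuous versions of Weihrauch and strong Weihrauch reducibility;
		\item the coproduct $\sqcup$, the parallel product, parallelization, and the jump;
		\item the set of degrees of cylinders, and the set of degrees of single-valued problems;
		\item the degree of each problem definable in third-order arithmetic, such as $\mathrm{id}$, $\mathsf{LPO}$, $\lim$, $\mathsf{WKL}$, and $\mathsf{RT}^n_k$.
	\end{enumerate}
\end{corollary}

\begin{proof}
	These notions (see~\cite{BGP,Dzhafarov}) are invariant under strong Weihrauch equivalence, and their definitions can be written in $\Z$. Apply Corollary~\ref{cor:def}.
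\end{proof}

\begin{remark}
	Our definitions use problems with no computable instance, as well as problems with no computable realizer. So the proof does not apply as it stands to the sublattice of problems having a computable instance, or to the ideal below $\mathrm{id}$. We do not know whether these two structures are rigid.
\end{remark}

\end{document}
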